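# Photon Coincidences and Electron Localization in Rydberg States at Arbitrary Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the photon coincidence rate of a hydrogen atom prepared in the stationary state $|n,l,l\rangle$. The formula has a proved error $O(\ln l/l)$ relative to the coincidence peak. The bound holds for every delay and for arbitrarily elongated orbits. The peak returns after one Kepler period $T$ if $l\gg n^{5/6}$ and is lost if $l\ll n^{5/6}$, and we find the function that connects the two regimes. A revival near the delay $nT/3$ has the threshold $l\sim n^{8/9}$. We also examine the state left by the first photon. In the limit $1\ll l\ll n$, one count puts the electron within twice the perihelion distance with probability above $0.85$. Before the count this probability is $O(l^3/n^3)$.

**Topics:** Rydberg state, photon correlation, localization, revivals

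## 1. Introduction

A stationary state shows no motion, but a measurement can reveal motion in it by fixing an origin of time [1]. The hydrogen atom is a natural place to study this, since its high levels correspond to Kepler orbits.

Motion along these orbits is usually made visible by laser excitation of a wave packet [2, 3]. The packet returns to the nucleus, spreads and later revives. The revival times and the accompanying half-period shift are known [4–6]. It is also known that the first photon of an atomic cascade can prepare a superposition, whose beats appear in the coincidence rate [7].

Mostowski and Pietraszewicz [8] proposed that spontaneous radiation alone localizes a Rydberg electron. They replaced the matrix elements by classical values and linearized the spectrum. The resulting second-order correlation has a sharp maximum once per Kepler period. Their calculation concerns short delays and fixed $l/n$, has no error estimate, and infers localization from the shape of the correlation. We know of no later work that removes these restrictions.

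The hydrogen matrix elements are known exactly [9], and their classical forms have been derived in several ways [10–14]. A two-photon amplitude, however, is a coherent sum over many levels. To control it we need an error bound that is uniform in both principal quantum numbers and summable over levels.

We prove such a bound (Result 1). We use it to quantify the localization (Result 2), to obtain the correlation at every delay (Result 3), and to find sharp conditions for its periodicity and revival (Result 4).

We use atomic units and the nonrelativistic Coulomb Hamiltonian $H$. Radiation damping is neglected, as in [8]. We write

$$E_n=-\frac1{2n^2},\qquad T=2\pi n^3,\qquad \beta=\frac ln,\qquad \epsilon=\sqrt{1-\beta^2}.$$

Throughout, $l$ is large and $\beta\le\beta_0$ for a fixed $\beta_0<1$. No lower bound on $\beta$ is imposed. Constants $C,c>0$ and those in $O(\cdot)$ depend only on $\beta_0$ unless stated otherwise. The notation $x\asymp y$ means that $x/y$ lies between two positive constants.

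## 2. A simple case: counting photons from an oscillator

Let $a$ be the component of the acceleration selected by a polarizer. Let $A$ be the part of $a$ that lowers the energy. Consider broadband detectors, in the dipole approximation and to lowest order in the coupling. Up to constant factors, Glauber's counting and coincidence rates [15] for a stationary state $\Phi$ are

$$I=\|A\Phi\|^2,\qquad G(\tau)=\|Ae^{-iH\tau}A\Phi\|^2,\qquad g^{(2)}(\tau)=\frac{G(\tau)}{I^2}.\tag{1}$$

The first count leaves the system in the state $A\Phi/\|A\Phi\|$.

For a harmonic oscillator, $A$ is proportional to the annihilation operator. The $n$th level therefore gives $g^{(2)}=1-1/n$ at every delay. The oscillating term obtained for this system in [8] belongs to a fourth moment of the whole field. That moment is not normally ordered, and photon counters do not measure it.

A time-dependent coincidence rate needs interference between several intermediate levels. An elliptic orbit supplies them through its harmonics.

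## 3. Classical amplitudes of a Kepler orbit

Let $M$ be the mean anomaly and $\vartheta$ the angle measured from the perihelion. The Fourier series of the acceleration follows from that of the orbit [16]:

$$\frac{e^{i\vartheta}}{r^2}=\frac1{n^3l}\sum_{k\ge1}\left(\mathcal A_+e^{ikM}+\mathcal A_-e^{-ikM}\right),\qquad 
\mathcal A_\pm=k\beta\Big[J_k'(k\epsilon)\pm\frac\beta\epsilon J_k(k\epsilon)\Big].\tag{2}$$

In units of $l^{-3}$, the $k$th harmonic has frequency $\nu=k\beta^3$. Quantum frequencies do not lie on this lattice, so we extend $\mathcal A_\pm$ to all $\nu>0$.

For $0\le b\le b'\le b+\nu/2$, define

$$\Psi(w)=-4\nu\int_0^w\frac{t(1-it)\,dt}{(1+bt^2)(1+b't^2)},\tag{3}$$

$$S_1=\frac1{2\pi}\int_{\mathbb R}\frac{1-e^{\Psi}}{w^2}\,dw=\frac{2\nu}{\pi}\int_{\mathbb R}\frac{(1-iw)\,e^\Psi\,dw}{(1+bw^2)(1+b'w^2)},\qquad 
S_2=\frac{2\nu}\pi\int_{\mathbb R}\frac{e^\Psi\,dw}{1+b'w^2}.\tag{4}$$

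The two forms of $S_1$ differ by an integration by parts. Both $S_i$ are real, because $\Psi(-w)=\overline{\Psi(w)}$. With $b'=b<1$ and $h(b)=\int_0^1t^2(1-bt^2)^{-1}dt\ge\frac13$, set

$$\mathcal A_+(\nu,b)=\frac{e^{-\nu h(b)}}{\sqrt{1-b}}\,S_1,\qquad \mathcal A_-(\nu,b)=\frac{e^{-\nu h(b)}}{\sqrt{1-b}}\,(S_1-S_2).\tag{5}$$

To compare this with (2), take $b=\beta^2$ and $\nu=k\beta^3$. Substitute $\beta w=\tan(\phi/2)$ and $z=\sqrt{(1+\beta)/(1-\beta)}\,e^{-i\phi}$. Then

$$\Psi=k\left[\beta(\cos\phi-1)+i(\phi-\sin\phi)\right],\qquad e^{\Psi-\nu h}=z^{-k}e^{k\epsilon(z-1/z)/2}.$$

The generating function of the Bessel functions gives $e^{-\nu h}S_1=k\beta(\epsilon J_k'+\beta J_k)$ and $e^{-\nu h}S_2=2k\beta^2J_k$. Thus (5) agrees with (2).

For $b=0$, the shift $w=(t-i)/2$ gives $\Psi-\nu/3=\frac{i\nu}2(t+t^3/3)$. The integrals are then of Airy type, and we recover the known parabolic amplitudes [10, 12] (see also [17]):

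$$\mathcal A_\pm(\nu,0)=\frac{\nu}{\pi\sqrt3}\left[K_{2/3}(\nu/3)\pm K_{1/3}(\nu/3)\right]>0.\tag{6}$$

We next bound $S_i$ and its derivatives. Put

$$U=-\operatorname{Re}\Psi,\qquad \rho=\frac{1+b'w^2}{1+bw^2},\qquad Y=\frac{|w|}{\sqrt{1+b'w^2}},\qquad v=\int_0^{|w|}\frac{dt}{1+b't^2}.$$

Then $2v/\pi\le Y\le v$. Equation (3) gives $U\ge2\nu Y^2$ and $\ln\rho=(b'-b)U/(2\nu)\le U/4$. Consequently

$$\rho^2|e^\Psi|\le e^{-U/2}\le e^{-2\nu v^2/5}.$$

Since $\rho$ increases with $|w|$, changing to the variable $v$ in (3) gives

$$|\nu\partial_\nu\Psi|=|\Psi|\le C\nu\rho\,(v^2+v^3),\qquad |\partial_b\Psi|+|\partial_{b'}\Psi|\le C\nu\rho^2(v^4+v^5).$$

We use the second form of $S_1$ for its size and the first form for its derivatives. On each half-line $|dw|/(1+b'w^2)=dv$ and $|dw|/w^2=dv/Y^2$. All the integrals are therefore bounded by Gaussian moments. The size and $\nu\partial_\nu$ are $O(1+\nu^{1/2})$, and the other two derivatives are $O(\nu^{-1/2}+\nu^{-1})$. Hence

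$$|S_i|+\nu\left(|\partial_\nu S_i|+|\partial_bS_i|+|\partial_{b'}S_i|\right)\le C(1+\sqrt\nu).\tag{7}$$

Fix $b_1=(1+\beta_0^2)/2$. For $b\le b_1$, equations (5) and (7) imply

$$|\mathcal A_\pm|+\nu|\partial_\nu\mathcal A_\pm|+\nu|\partial_b\mathcal A_\pm|\le Ce^{-\nu/4}.\tag{8}$$

## 4. Matrix elements with a uniform error bound

Let $u_{pj}(r)$ be the normalized reduced radial functions, positive near $r=0$. For $p>q$, and whenever the states exist, define

$$R_+=\int_0^\infty u_{q,L-1}\,u_{pL}\,\frac{dr}{r^2},\qquad R_-=\int_0^\infty u_{qL}\,u_{p,L-1}\,\frac{dr}{r^2},\qquad W=\int_0^\infty u_{qL}\,u_{pL}\,\frac{dr}r.$$

In this section $L\ge6$ and

$$\omega=E_p-E_q,\qquad \nu=L^3\omega,\qquad b=\frac{L^2}{p^2},\qquad b'=\frac{L^2}{q^2}=b+\frac{2\nu}L.$$

Introduce

$$\Theta_p(s)=\frac{(s+1/p)^{p+L}}{(s-1/p)^{p-L}},\qquad N_{pj}^2=\frac{(p-j-1)!}{p^2(p+j)!}.$$

The generating function and the Laplace transform of the Laguerre polynomials give

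$$u_{pL}=N_{pL}\Big(\frac p2\Big)^{L}r^{L+1}\oint\frac{ds}{2\pi i}\,e^{-sr}\,\Theta_p(s),$$

$$\int_0^\infty e^{-sr}r^ju_{qj}\,dr=N_{qj}\Big(\frac2q\Big)^{j+1}\frac{(q+j)!}{(q-j-1)!}\,\frac{(s-1/q)^{q-j-1}}{(s+1/q)^{q+j+1}}.$$

The contour is a small circle around $1/p$. Taking $j=L-1$ and $j=L$, we obtain

$$R_+=\frac{\Pi}{(pq)^{3/2}\sqrt{1-b}}\oint\frac{ds}{2\pi i}\,\frac{\Theta_p}{\Theta_q},\qquad 
W=\frac{2\Pi\sqrt{1-b'}}{(pq)^{3/2}\sqrt{1-b}}\oint\frac{ds}{2\pi i}\,\frac{\Theta_p/\Theta_q}{s^2-q^{-2}},\tag{9}$$

where

$$\Pi=\prod_{j=1}^{L-1}\left(\frac{1-j^2/q^2}{1-j^2/p^2}\right)^{1/2}.$$

These are integral forms of Gordon-type formulas [9].

The only pole in the right half-plane is $s=1/p$, and $\Theta_p/\Theta_q=1+O(s^{-2})$ at infinity. We subtract 1 in the first integrand and open both contours onto the imaginary axis, $s=-i/(Lw)$. Since

$$\frac{d}{ds}\ln\frac{\Theta_p}{\Theta_q}=\frac{4\omega(1-Ls)}{(s^2-p^{-2})(s^2-q^{-2})},$$

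we have $\Theta_p/\Theta_q=e^{\Psi(w)}$ on that axis. The two contour integrals in (9) thus equal $S_1/L$ and $LS_2/(4\nu)$.

To find $R_-$ we use the ladder operator $D=d/dr+L/r-1/L$ [18]. It satisfies $Du_{pL}=L^{-1}\sqrt{1-b}\,u_{p,L-1}$. Take the matrix element of $D+D^\dagger=2L/r-2/L$ between $u_{qL}$ and $u_{pL}$:

$$\sqrt{1-b'}\,\langle u_{q,L-1},u_{pL}\rangle+\sqrt{1-b}\,\langle u_{qL},u_{p,L-1}\rangle=2L^2W.$$

The radial Hamiltonians for $L$ and $L-1$ differ by $L/r^2$. The two overlaps are therefore $LR_+/\omega$ and $-LR_-/\omega$. This gives the exact formulas

$$L(pq)^{3/2}R_+=\frac{\Pi\,S_1}{\sqrt{1-b}},\qquad L(pq)^{3/2}R_-=\frac{\Pi\sqrt{1-b'}}{1-b}\,(S_1-S_2).\tag{10}$$

It remains to compare (10) with (5). With $t_j=j/L$,

$$\ln\Pi=\frac12\sum_{j=1}^{L-1}\ln\Big(1-\frac{2\nu}L\,\frac{t_j^2}{1-bt_j^2}\Big)\le-\frac\nu L\sum_{j=1}^{L-1}t_j^2\le-\frac\nu4.$$

If $b'\le b_1$, the same sum equals $-\nu h(b)+O((\nu+\nu^2)/L)$. By (7), replacing $b'$ with $b$ changes $S_i$ by $O((1+\sqrt\nu)/L)$. The same replacement changes $\sqrt{1-b'}$ by $O(\nu/L)$. We have proved the following.

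**Result 1.** *For every downward transition with $L\ge6$,*

$$|L(pq)^{3/2}R_\pm|\le C(1-b)^{-1/2}e^{-\nu/5}.\tag{11}$$

*If $L^2/q^2\le b_1$, then also*

$$|L(pq)^{3/2}R_\pm-\mathcal A_\pm(\nu,b)|\le CL^{-1}e^{-\nu/5}.\tag{12}$$

There is no restriction on $p-q$. Note that $(1-b)^{-1}\le L+1$ always.

## 5. Radiation and the state left by one photon

From now on $\Phi=|n,l,l\rangle$ and, in spherical coordinates,

$$a=r^{-2}\sin\theta\,(c_+e^{-i\varphi}+c_-e^{i\varphi}),\qquad c_+\ge c_-\ge0,\quad c_++c_-=1.$$

The choice $c_+=c_-$ is the linear polarization of [8]. The choice $c_+=1$ is circular polarization rotating with the electron.

### 5.1. One emission step

With the phase convention $Y_{jj}\propto\sin^j\theta\,e^{ij\varphi}$,

$$\sin\theta\,e^{i\varphi}Y_{jj}=\sqrt{\tfrac{2j+2}{2j+3}}\,Y_{j+1,j+1},\qquad 
\sin\theta\,e^{-i\varphi}Y_{jj}=\sqrt{\tfrac{2j}{2j+1}}\,Y_{j-1,j-1}+O(1/j)\,Y_{j+1,j-1}.\tag{13}$$

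For $1\le p\le n$, put

$$\nu_p=l^3(E_n-E_p),\qquad \mu_p=(l/p)^3,\qquad \alpha_\pm(\nu)=c_\pm\mathcal A_\pm(\nu,\beta^2).$$

We have $\mu_{p+1}\le\nu_p-\nu_{p+1}\le\mu_p\le8\mu_{p+1}$. Hence every nonincreasing $f\ge0$ satisfies

$$\sum_{q\le p<n}\mu_pf(\nu_p)\le8\int_0^{\nu_q}f,\qquad \sum_{q<p\le n}\mu_pf(\nu_q-\nu_p)\le\int_0^{\nu_q}f.\tag{14}$$

Consider a step $p\to q$ of a one- or two-photon cascade. It has $|L-l|\le2$ and scaled frequency $\nu=\nu_q-\nu_p\ge\beta^3$. Set $\eta=(b_1-\beta_0^2)/4$.

Cascades ending at $\nu_q>\eta l$ contribute $O(e^{-cl})$ to all the scaled sums below, by (8), (11) and (14). We may therefore assume $\nu_q\le\eta l$. Then $L^2/q^2\le b_1$, so all the states exist and (12) applies. Moreover

$$|L^2/p^2-\beta^2|\le C(1+\nu_q)/l.$$

We use (8) to replace $L$ by $l$ and $L^2/p^2$ by $\beta^2$. This gives

$$|l(pq)^{3/2}R_\pm|\le Ce^{-\nu/6},\qquad 
|l(pq)^{3/2}R_\pm-\mathcal A_\pm(\nu,\beta^2)|\le C(1+\nu_q)f_0(\nu)e^{-\nu/6},\tag{15}$$

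where $f_0(\nu)=1/\max(1,\,l\beta^3,\,l\nu)$. Direct integration shows that

$$\int_0^Xf_0\le C(1+X)\,\delta,\qquad \delta=\frac{1+\ln\min(l,\,n/l)}{l}.\tag{16}$$

Thus $\delta=O(\ln l/l)$ always, and $\delta=O(1/n)$ at fixed eccentricity.

Equations (13)–(16) give the counting rate

$$I=n^{-3}l^{-5}\left[\mathcal I+O(\delta)\right],\qquad \mathcal I=\sum_{p<n}\mu_p\left[\alpha_+(\nu_p)^2+\alpha_-(\nu_p)^2\right].\tag{17}$$

### 5.2. Position of the electron

Let $l\to\infty$ while $\beta$ tends to a limit, which we again call $\beta$. Up to a relative error $O(1/l)$, the state $A\Phi$ has two orthogonal angular components. Their radial parts are $c_\pm\psi_\pm$, where $\psi_\pm$ is the orthogonal projection of

$$\phi_0=r^{-2}u_{nl}$$

onto the span of the functions $u_{p,l\mp1}$ with $p<n$.

We first find the radial distribution in $\phi_0$. Put $m_j=n^3l^{2j-3}\langle r^{-j}\rangle$, with the average taken in $u_{nl}$. The standard expectation values give $m_2,m_3\to1$. For $2\le j\le2l$, the Kramers–Pasternack relation [19] reads

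$$\frac{j\,[(2l+1)^2-j^2]}{4l^2}\,m_{j+2}=(2j-1)m_{j+1}-(j-1)\beta^2m_j.$$

Its limit is the recurrence for $\beta^jP_j(1/\beta)$, where $P_j$ is a Legendre polynomial. By Laplace's integral for $P_j$,

$$m_{j+2}\to\frac1{2\pi}\int_{-\pi}^{\pi}(1+\epsilon\cos\vartheta)^j\,d\vartheta.$$

In the normalized state $\phi_0$, the moments of $l^2/r$ are $m_{j+4}/m_4$. They converge to the moments of $1+\epsilon\cos\vartheta$, with $\vartheta$ distributed in proportion to $(1+\epsilon\cos\vartheta)^2$. This limiting variable is bounded, so the distributions converge as well.

The squared overlap of the normalized vectors $\psi_+$ and $\phi_0$ is

$$F=\frac{\|\psi_+\|^2}{\|\phi_0\|^2}=\frac{\sum_{p<n}\mu_p\,\mathcal A_+(\nu_p,\beta^2)^2}{1+\epsilon^2/2}+o(1).\tag{18}$$

Now let $\beta\to0$. Then $\mu_p=(\beta^2+2\nu_p/l)^{3/2}\to0$ on bounded ranges of $\nu_p$, so the sums become integrals. We use the formula [20]

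$$\int_0^\infty z^2K_\mu(z)K_\lambda(z)\,dz=\frac12\prod_{\pm,\pm}\Gamma\Big(\frac{3\pm\mu\pm\lambda}2\Big).$$

With (6) it gives $\int_0^\infty\mathcal A_\pm^2\,d\nu=\frac34\pm\frac4{\pi\sqrt3}$. Therefore

$$F\to F_0=\frac12+\frac{8}{3\sqrt3\,\pi}=0.9900\ldots$$

The weight of $\psi_+$ in the normalized state $A\Phi$ tends to $c_+^2F_0/[c_+^2F_0+c_-^2(1-F_0)]$, which is at least $F_0$.

The perihelion distance is now $l^2/2$ to leading order. In $\phi_0$, the probability of $r\le l^2$ tends to

$$P_*=\frac1{3\pi}\int_{-\pi/2}^{\pi/2}(1+\cos\vartheta)^2d\vartheta=\frac12+\frac4{3\pi}=0.9244\ldots$$

The triangle inequality for angles between vectors transfers this to $\psi_+$. In the limit, the probability in $\psi_+$ is at least $[\sqrt{F_0P_*}-\sqrt{(1-F_0)(1-P_*)}\,]^2$. In the initial state, by contrast, it is at most $l^8\langle r^{-4}\rangle=m_4\beta^3$.

**Result 2.** *Let $l\to\infty$ and $l/n\to0$. Before the count, $\operatorname{Prob}(r\le l^2)=O(l^3/n^3)$. Immediately after it,*

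$$\liminf\operatorname{Prob}(r\le l^2)\ge F_0\left[\sqrt{F_0P_*}-\sqrt{(1-F_0)(1-P_*)}\right]^2>0.85.\tag{19}$$

*For circular polarization, the state after the count has limiting fidelity $F_0>0.99$ with the normalized state $(x-iy)\,r^{-3}\,\Phi$.*

A count of a circularly polarized photon therefore acts almost exactly as a position measurement with weight $r^{-4}$.

## 6. Second-order correlation at any delay

### 6.1. The uniform formula

Two emissions lead through a level $p$ to the state $|q,l-\Delta,l-\Delta\rangle$, with $\Delta=0,\pm2$. With $\sigma,\sigma'=\pm1$, define

$$B_\Delta(\nu,\nu')=\sum_{\sigma+\sigma'=\Delta}\alpha_\sigma(\nu)\,\alpha_{\sigma'}(\nu'),$$

$$\mathcal T_{q\Delta}(\tau)=\sum_{q<p<n}\mu_p\,B_\Delta(\nu_p,\nu_q-\nu_p)\,e^{i\nu_p\tau/l^3},\qquad 
\mathcal G(\tau)=\sum_{q<n}\sum_\Delta\mu_q\,|\mathcal T_{q\Delta}(\tau)|^2.\tag{20}$$

Multiply the exact amplitude of this final state in $Ae^{-iH\tau}A\Phi$ by $l^5(nq)^{3/2}e^{iE_n\tau}$. The product has the form of $\mathcal T_{q\Delta}$, with the same phases but with exact step amplitudes.

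The exponential factors of the two steps in (15) multiply to $e^{-\nu_q/6}$. By (14) and (16), the difference from $\mathcal T_{q\Delta}$ is therefore at most

$$C(1+\nu_q)e^{-\nu_q/6}\sum_{q<p<n}\mu_p\left[f_0(\nu_p)+f_0(\nu_q-\nu_p)\right]\le C\delta\,(1+\nu_q)^2e^{-\nu_q/6}.$$

Both amplitudes are bounded by $C\nu_qe^{-\nu_q/6}$. By (13), the corrections to the angular factors obey the latter bound with an extra factor $1/l$. So do the paths through states whose magnetic quantum number is not maximal. None of these estimates involves $\tau$, and (14) allows us to sum them over $q$.

We also need $\mathcal I$ and $\mathcal G(0)$ to be bounded away from zero. Any sequence with $l\to\infty$ has a subsequence on which $\beta$ converges.

- If the limit is positive, then $\nu_{n-k}\to k\beta^3$ and $\mu_{n-k}\to\beta^3$. Also $\mathcal A_+>0$ in (2), because $J_k$ and $J_k'$ are positive on $(0,k)$.
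- If the limit is zero, the sums become integrals of (6).

In either case $c_+\ge\frac12$ makes the limits of $\mathcal I$ and of the $\Delta=2$ part of $\mathcal G(0)$ positive. This proves our main formula.

**Result 3.** *For all sufficiently large $l$, all $n\ge l/\beta_0$ and all $\tau\ge0$,*

$$G(\tau)=n^{-3}l^{-13}\left[\mathcal G(\tau)+O(\delta)\right],\qquad 
g^{(2)}(\tau)=\Big(\frac nl\Big)^3\left[\frac{\mathcal G(\tau)}{\mathcal I^2}+O(\delta)\right].\tag{21}$$

*The errors are uniform in $n$ and $\tau$, and $\mathcal G(0)\asymp\mathcal I\asymp1$. In particular $g^{(2)}(0)\asymp(n/l)^3$.*

For $l\ge n^{2/3}$ this can be written as an average over orbits. Put $k=n-p$, $k'=p-q$ and $\omega_k=E_n-E_{n-k}$. When $k+k'\le n/2$, the quantities $\nu_p$, $\nu_q-\nu_p$, $\mu_p$, $\mu_q$ equal $k\beta^3$, $k'\beta^3$, $\beta^3$, $\beta^3$ up to factors $1+O((k+k')/n)$. The remaining terms contribute $O(e^{-cl^3/n^2})$.

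By (8), making these replacements in the amplitudes, but not in the phases, costs $O(n^2/l^3)$. This also dominates $\delta$. Parseval's identity then gives

$$g^{(2)}(\tau)=\frac{\overline{|\mathsf A_0|^2\,|\mathsf A_\tau|^2}}{\big(\,\overline{|\mathsf A_0|^2}\,\big)^2}+O\Big(\frac{n^2}{l^3}\Big)\,g^{(2)}(0),\qquad 
\mathsf A_\tau=\sum_{k=1}^{n-1}\sum_{\sigma=\pm1}\alpha_\sigma(k\beta^3)\,e^{i(kM+\sigma\chi+\omega_k\tau)}.\tag{22}$$

The bar averages over the orbital phase $M$ and the orientation $\chi$. If $\omega_k$ is replaced by $k/n^3$, then $\mathsf A_\tau$ is simply $\mathsf A_0$ advanced along the orbit. This is Eq. (28) of [8], with the acceleration replaced by its positive-frequency part. We now determine when that replacement is allowed.

### 6.2. Return and revival of the peak

The function $k(\omega)=n-(n^{-2}+2\omega)^{-1/2}$ has $k'(0)=n^3$ and $-3n^5\le k''\le0$. Hence

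$$0\le\omega_kT-2\pi k\le3\pi\,\frac{n^5}{l^6}\,\nu_p^2.$$

Inserting this in (20), and using $\delta\le Cn^5/l^6$, we find for every $\tau\ge0$

$$|G(\tau+T)-G(\tau)|\le C\,\frac{n^5}{l^6}\,G(0).\tag{23}$$

For longer delays we use

$$\omega_k=\frac k{n^3}+\frac{3k^2}{2n^4}+O\Big(\frac{k^3}{n^5}\Big),\qquad k\le n/2.\tag{24}$$

Let $\tau_*=(\lfloor n/3\rfloor+\frac12)T$. Modulo $2\pi$ we have $\omega_k\tau_*=\pi k(k+1)+O(k^3/n)$, and $k(k+1)$ is even. Thus $|e^{i\omega_k\tau_*}-1|\le Ck^3/n$, a bound that is trivial for $k>n/2$. Since $k\le\nu_p/\beta^3$, we obtain for every $\tau\ge0$

$$|G(\tau+\tau_*)-G(\tau)|\le C\,\frac{n^8}{l^9}\,G(0).\tag{25}$$

The revived peak appears at a half-integer number of periods. A strictly periodic correlation would take its aphelion value there.

### 6.3. Loss of the peak

We now show that the exponents in (23) and (25) are sharp. Fix a small $d>0$. In (20), keep only the terms with

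$$\nu_p\ge d,\qquad \nu_q-\nu_p\ge d,\qquad \nu_q\le1/d.$$

By (8) and (14), this changes $\mathcal G$ by $O(d)$ uniformly in $\tau$. In the rest of this subsection constants may depend on $d$.

The retained values of $p$ form an interval on which $p\asymp\min(n,l^{3/2})$. It contains $O(N)$ integers, where $N=\min(\beta^{-3},l^{3/2})$. By (8), the weight $\mu_pB_\Delta$ has supremum and total variation $O(1/N)$.

We apply van der Corput's derivative test [21]. Let $m\ge2$ and $J=2^{m-1}$. If a real function satisfies $|\phi^{(m)}|\asymp\kappa$ on an interval of length $O(N)$, then on every subinterval

$$\frac1N\Big|\sum_pe^{i\phi(p)}\Big|\le C\left[\kappa^{1/(2J-2)}+N^{-2/J}\kappa^{-1/(2J-2)}\right].\tag{26}$$

Summation by parts gives the same bound for the truncated $\mathcal T_{q\Delta}$. In our case $\phi(p)=\tau/(2p^2)$, so $\kappa\asymp\tau/p^{m+2}$. Assume $l\ge n^\gamma$ for a fixed $\gamma>0$. There are three cases.

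1. Let $l\ge n^{2/3}$ and $\tau\asymp n^3$. Take $m=2$, so that $\kappa\asymp1/n$. The bound is $C[n^{-1/2}+(l^6/n^5)^{1/2}]$.
2. Let $l\ge n^{2/3}$ and $\tau\asymp n^4$. Take $m=3$, so that $\kappa\asymp1/n$ again. The bound is $C[n^{-1/6}+(l^9/n^8)^{1/6}]$.
3. Let $l<n^{2/3}$, with either order of $\tau$. Then $p\asymp N$ and $cN^3\le\tau\le CN^{3/\gamma}$. We can choose $m\ge2$, bounded in terms of $\gamma$, with $N^{-3/2}\le\tau N^{-m-2}\le N^{-1/2}$. Since $2/J>3/(4J-4)$, both terms of (26) are bounded by negative powers of $N$.

Whenever the relevant bound tends to zero, we let $n\to\infty$ and then $d\to0$. It follows that $G(\tau)/G(0)\to0$.

### 6.4. The crossover

Finally, suppose $n^5/l^6\to\Lambda\in(0,\infty)$. Then $\beta\to0$ and $n^2/l^3\to0$. Write $\tau=T+l^3t$ with $|t|\le\pi/\beta^3$, and put $\nu=k\beta^3$. On the truncated range, (24) gives

$$\omega_k\tau=2\pi k+\nu t+3\pi\Lambda\,\frac\tau T\,\nu^2+o(1).$$

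For bounded $t$, the sums (20) are Riemann sums. They converge uniformly to $\mathcal Q(t,3\pi\Lambda)$, where

$$\mathcal Q(t,\lambda)=\sum_\Delta\int_0^\infty d\Omega\,\left|\int_0^\Omega B_\Delta(\nu,\Omega-\nu)\,e^{i\nu t+i\lambda\nu^2}\,d\nu\right|^2\tag{27}$$

and $B_\Delta$ is built from the parabolic amplitudes (6).

Large $|t|$ cannot produce another peak. Partial sums of $\beta^3e^{ik\beta^3t}$ are bounded by $\pi/|t|$. By summation by parts, the truncated amplitudes are then $O(1/|t|)+o(1)$. The function $\mathcal Q$ also vanishes as $|t|\to\infty$, by the Riemann–Lebesgue lemma, so it attains its maximum in $t$.

By (6), $B_\Delta\ge0$ and $B_2>0$. For $\lambda>0$ the phase in (27) is not constant, so this maximum is strictly below $\mathcal Q(0,0)$. It is positive, because the Fourier transform of a nonzero function cannot vanish identically.

We collect these conclusions.

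**Result 4.** *The inequalities (23) and (25) hold at every delay. Moreover, let $n\to\infty$ with $n^\gamma\le l\le\beta_0n$ for a fixed $\gamma>0$.*

*(a) If $l/n^{5/6}\to\infty$, then $G(T)/G(0)\to1$. If $l/n^{5/6}\to0$, then $G(\tau)/G(0)\to0$ uniformly on every range $t_1n^3\le\tau\le t_2n^3$ with fixed $0<t_1<t_2$.*

*(b) If $n^5/l^6\to\Lambda\in(0,\infty)$, then*

$$\max_{|\tau-T|\le T/2}\frac{G(\tau)}{G(0)}\;\longrightarrow\;\max_t\frac{\mathcal Q(t,3\pi\Lambda)}{\mathcal Q(0,0)}\in(0,1).$$

*(c) If $l/n^{8/9}\to\infty$, then $G(\tau_*)/G(0)\to1$. If $l/n^{8/9}\to0$, then $G(\tau)/G(0)\to0$ uniformly on every range $t_1n^4\le\tau\le t_2n^4$ with fixed $0<t_1<t_2$.*

## 7. Conclusions

One spontaneous photon localizes a Rydberg electron, as proposed in [8]. For elongated orbits it raises the probability of finding the electron near the perihelion from $O(l^3/n^3)$ to more than $0.85$. Equation (21) gives the subsequent coincidence rate at every delay, with a controlled error.

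Localization does not guarantee a second pulse one period later. The first photon prepares a packet spread over $\Delta k\sim(n/l)^3$ levels. The familiar wave-packet criteria $\Delta k^2\ll n$ and $\Delta k^3\ll n$ [4, 6] then suggest the exponents $5/6$ and $8/9$. Result 4 proves that they are the thresholds for the coincidence rate, from both sides.

The first restriction matters at ordinary quantum numbers. For the values $n=100$ and $\epsilon=0.8$ mentioned in [8], the parameter $3\pi n^5/l^6$ is about 2, so the quadratic phase is not small even on the first return. We have not evaluated the constants in our bounds, and this observation is not a numerical prediction of the peak height.

The results are statements about the rates (1) for undamped, nonrelativistic hydrogen. Near both thresholds the radiative lifetime, of order $137^3\,n^3l^2$, is much longer than the delays considered. Bounded $l$, orbits whose eccentricity tends to zero, and initial states with $m<l$ are not covered.
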